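\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\pab}{\partial^\alpha_\beta}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbf P}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\begin{document}
\title[Diffusive limit of the Vlasov--Poisson--Boltzmann system]{A Short Proof of the Diffusive Limit of the Vlasov--Poisson--Boltzmann System for All Cutoff Potentials}
\author{Claude}
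\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Zhou and Li showed that, for every cutoff potential $-3<\gamma\le1$, the Vlasov--Poisson--Boltzmann system has global strong solutions near a Maxwellian which decay uniformly in the Knudsen number and converge to the incompressible Navier--Stokes--Fourier--Poisson system. We give a short, self-contained proof that treats hard and soft potentials together. The quadratic terms have every polynomial velocity moment in $L^2$. As a consequence, the weighted norms decay as soon as the unweighted $H^2_xL^2_v$ norm does, and that norm decays by Fourier splitting. No decay theory for the linearized semigroup is needed. We also remove one hypothesis on the data and determine when the convergence holds up to the initial time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}
We study the one-species Vlasov--Poisson--Boltzmann (VPB) system in the diffusive scaling,
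\begin{equation}\label{VPB}
\e\p_tF^\e+v\cdot\nabla_xF^\e-\e\nabla_x\phi^\e\cdot\nabla_vF^\e=\frac1\e Q(F^\e,F^\e),\qquad
-\e\Delta_x\phi^\e=\int_{\R^3}F^\e\dd v-1 .
\end{equation}
Here $x,v\in\R^3$, the potential $\phi^\e$ vanishes at infinity, and $\e\in(0,1]$ is the Knudsen number. The collision operator is
\[
Q(G_1,G_2)=\iint_{\R^3\times\mathbb S^2}q\,\big[G_1(v')G_2(v_*')-G_1(v)G_2(v_*)\big]\dd\omega\dd v_*,\qquad q=|v-v_*|^\gamma q_0(\theta),
\]
with $v'=v-[(v-v_*)\cdot\omega]\omega$, $v'_*=v+v_*-v'$ and $\cos\theta=\omega\cdot(v-v_*)/|v-v_*|$. We assume $-3<\gamma\le1$ and $0\le q_0\le C|\cos\theta|$. Since $\pm\omega$ give the same collision, $q_0$ may be taken even in $\cos\theta$. The potential is called hard if $\gamma\ge0$ and soft if $\gamma<0$.

For $\e=1$, Guo \cite{Guo02} constructed global solutions near a Maxwellian for hard spheres on the torus. In the whole space, Duan, Yang and Zhao \cite{DYZ1,DYZ2} treated $-2\le\gamma\le1$, and Xiao, Xiong and Zhao \cite{XXZ} reached all soft potentials.

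The limit $\e\to0$ leads to the incompressible Navier--Stokes--Fourier--Poisson (NSFP) system. It was studied for renormalized solutions by Ars\'enio and Saint-Raymond \cite{AS}, and for classical solutions by Guo, Jiang and Luo \cite{GJL} and by Li, Yang and Zhong \cite{LYZ}. Wu, Zhou and Li \cite{WZL} obtained it for the whole range $-3<\gamma\le1$ in a weighted $H^2_{x,v}$--$W^{2,\infty}_{x,v}$ framework. Later papers deal with non-cutoff kernels, magnetic fields or the Euler--Poisson scaling \cite{JL,LXZ,WZGX,XZL,YZW}. We know of no second proof of the theorems of \cite{WZL}. The purpose of this paper is to give a short one.

\subsection{Notations}
We write $\jv=(1+|v|^2)^{1/2}$, $\nabla=\nabla_x$ and $\pab=\p_x^\alpha\p_v^\beta$. Multi-indices always satisfy $|\alpha|+|\beta|\le2$. The norm of $L^p_v$ is $|\cdot|_p$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2_v$. The symbols $\|\cdot\|$, $(\cdot,\cdot)$ and $\|\cdot\|_\infty$ refer to $L^2$ and $L^\infty$ in $(x,v)$, or in $x$ for functions of $x$ alone. We set $L^2_vL^1_x=L^2(\R^3_v;L^1_x)$ and $L^p_xL^2_v=L^p(\R^3_x;L^2_v)$. The Fourier transform in $x$ is $\hat g(\xi)$, $\mathcal P$ is the Leray projection, and $\mathcal P^\perp=I-\mathcal P$. Unless stated otherwise, the constants $c,C$ and those in $\lesssim$, $\sim$ are independent of $\e$, of time and of the solution.

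\subsection{Main Results}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F^\e=\mu+\e\sqrt\mu f^\e$. Then \eqref{VPB} becomes
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\p_tf^\e+\frac1\e v\cdot\nabla f^\e+\frac1\e v\cdot\nabla\phi^\e\sqrt\mu+\frac1{\e^2}Lf^\e
=\nabla\phi^\e\cdot\Big(\nabla_v-\frac v2\Big)f^\e+\frac1\e\Gamma(f^\e,f^\e),\\
&-\Delta\phi^\e=\langle f^\e,\sqrt\mu\rangle,\qquad f^\e(0)=f_0^\e ,
\end{aligned}\right.
\end{equation}
where $\Gamma(g_1,g_2)=\mu^{-1/2}Q(\sqrt\mu g_1,\sqrt\mu g_2)$ and $Lg=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu)=\nu g-Kg$, with $\nu=\iint q\,\mu(v_*)\dd\omega\dd v_*$. As in \cite{WZL}, we take the following classical facts as known \cite{Grad,Guo03,Mou}. One has $\nu\sim\jv^\gamma$. The operator $L$ is symmetric, and its null space is spanned by $\sqrt\mu$, $v\sqrt\mu$, $|v|^2\sqrt\mu$. If $\PP$ is the orthogonal projection on this space and $g^\perp=g-\PP g$, then $\PP\Gamma(g,g)=0$ and
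\begin{equation}\label{coer}
\langle Lg,g\rangle\ge\sigma_0|\nu^{1/2}g^\perp|_2^2\qquad\text{for some }\sigma_0>0 .
\end{equation}
Fix $0<\vartheta\le\frac1{16}$, and put
\[
W(t,v)=e^{\tilde\vartheta(t)|v|^2},\qquad \tilde\vartheta(t)=\vartheta\big(1+(1+t)^{-\sigma}\big).
\]
A \emph{strong solution} is a solution of \eqref{eq}, continuous in time with values in $L^2$, for which the left side of \eqref{hard} or \eqref{soft} below is locally bounded in $t$. The limit system is
\begin{equation}\label{NSFP}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u-\lambda\Delta u+\nabla p=\rho\nabla\theta,\qquad\nabla\cdot u=0,\\
&\p_t(\tfrac32\theta-\rho)+u\cdot\nabla(\tfrac32\theta-\rho)=\tfrac52\kappa\Delta\theta,\\
&\Delta(\rho+\theta)=\rho,\qquad\nabla\phi=-\nabla(\rho+\theta),\\
&u(0)=\mathcal Pu_0,\qquad(\tfrac32\theta-\rho)(0)=\tfrac32\theta_0-\rho_0,
\end{aligned}\right.
\end{equation}
with $\lambda,\kappa>0$ given by \eqref{coef}.

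\begin{theorem}[Hard potentials]\label{thm1}
Let $0\le\gamma\le1$ and $0<\sigma\le\frac14$. There are $\delta_0,C>0$ such that the following holds for every $\e\in(0,1]$. If $\iint\sqrt\mu f_0^\e\dd x\dd v=0$ and
\[
\delta:=\|f_0^\e\|_{H^2_{x,v}}+\|\jv f_0^\e\|_{H^1_xL^2_v}+\|(1+|x|)f_0^\e\|_{L^2_vL^1_x}+\e^{\frac12}\|W(0)f_0^\e\|_{W^{2,\infty}_{x,v}}\le\delta_0,
\]
then \eqref{eq} has a unique global strong solution, and for all $t\ge0$
\begin{multline}\label{hard}
(1+t)^{\frac34}\big(\|f^\e\|_{H^2_{x,v}}+\|\jv f^\e\|_{H^1_xL^2_v}+\|\nabla\phi^\e\|_{H^2}\big)
+(1+t)^{\frac54}\big(\|\nabla f^\e\|_{H^1_xL^2_v}+\|\nabla^2\phi^\e\|\big)\\
+(1+t)^{\frac54}\big(\e^{\frac12}\|Wf^\e\|_{W^{1,\infty}_{x,v}}+\e^{\frac32}\|Wf^\e\|_{W^{2,\infty}_{x,v}}\big)\le C\delta .
\end{multline}

Suppose moreover that, as $\e\to0$,
\begin{equation}\label{data}
f_0^\e\to\big(\rho_0+u_0\cdot v+\theta_0\tfrac{|v|^2-3}2\big)\sqrt\mu\quad\text{in }H^2_{x,v}.
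\end{equation}
Then \eqref{NSFP} has a unique solution $(\rho,u,\theta,\nabla\phi)\in L^\infty(\R^+;H^2)\cap C([0,\infty);H^1)$, and
\begin{equation}\label{conv}
\begin{aligned}
f^\e&\to\big(\rho+u\cdot v+\theta\tfrac{|v|^2-3}2\big)\sqrt\mu&&\text{weakly-$*$ in }L^\infty(\R^+;H^2_{x,v}),\\
\nabla\phi^\e&\to\nabla\phi&&\text{weakly-$*$ in }L^\infty(\R^+;H^2),\\
\nabla\phi^\e&\to\nabla\phi&&\text{in $H^1_{loc}$, uniformly for $t\ge t_0$, for every $t_0>0$}.
\end{aligned}
\end{equation}
If $\Delta(\rho_0+\theta_0)=\rho_0$, then $\rho(0)=\rho_0$ and $\theta(0)=\theta_0$. If also $\nabla\cdot u_0=0$, one may take $t_0=0$.
\end{theorem}

For soft potentials let $w=\jv^\gamma$ and
\[
\interleave g\interleave_\ell=\sum_{\alpha,\beta}\|w^{|\beta|}\pab g\|+\sum_{|\alpha|\le1,\,\beta}\|w^{|\beta|-\ell}\pab g\|+\e^{\frac12}\|w^{-\ell}\nabla^2g\| .
\]

\begin{theorem}[Soft potentials]\label{thm2}
Let $-3<\gamma<0$, $\ell\ge\max\{2,-1/\gamma\}$ and $0<\sigma\le\frac1{24}$. There are $\delta_0,C>0$ such that the following holds for every $\e\in(0,1]$. If $\iint\sqrt\mu f_0^\e\dd x\dd v=0$ and
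\[
\delta:=\interleave f_0^\e\interleave_{\ell+1}+\|(1+|x|)f_0^\e\|_{L^2_vL^1_x}+\e^{\frac12}\|W(0)f_0^\e\|_{W^{2,\infty}_{x,v}}\le\delta_0,
\]
then \eqref{eq} has a unique global strong solution, and for all $t\ge0$
\begin{equation}\label{soft}
\begin{aligned}
&(1+t)^{\frac34}\big(\interleave f^\e\interleave_\ell+\|\nabla\phi^\e\|_{H^2}\big)
+(1+t)^{\frac54}\big(\|\nabla f^\e\|_{H^1_xL^2_v}+\|\nabla^2\phi^\e\|\big)\\
&+\sum_{|\alpha|+|\beta|\le1}\e^{\frac12+\frac{|\beta|}5}(1+t)^{\frac54-\frac{5|\beta|}8}\|\pab(Wf^\e)\|_\infty\\
&+\sum_{|\alpha|+|\beta|=2}\e^{\frac32+\frac{|\beta|}5}(1+t)^{\frac54-\frac{5|\beta|}8}\|\pab(Wf^\e)\|_\infty\le C\delta .
\end{aligned}
\end{equation}
Under \eqref{data}, all the assertions of Theorem \ref{thm1} about the limit hold as well.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{WZL}, under slightly weaker hypotheses. There, the soft case requires $\ell\ge\max\{1,-1/\gamma\}+\frac12+\ell_0$ with $\ell_0>\frac34$, as well as the smallness of $\e^{1/2}\|w^{-1/2-\ell_0}f_0^\e\|_{L^2_vL^1_x}$.
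\end{remark}

\begin{remark}\label{rem:zero}
In \cite{WZL}, the strong convergence is stated in $C(\R^+;H^1_{loc})$, and $\rho_0,\theta_0$ are prescribed in the sense of distributions. Theorems \ref{thm1} and \ref{thm2} give this with $\R^+=(0,\infty)$; the weak formulation involves only $\frac32\theta_0-\rho_0$. At $t=0$ itself, the two compatibility conditions in Theorem \ref{thm1} cannot be dropped; see Remark \ref{rem:layer}. The same conditions appear in \cite{LYZ}.
\end{remark}

\subsection{Main Ideas and Innovations}
The proof in \cite{WZL} has three parts, with separate versions for hard and soft potentials. They are a hierarchy of weighted energy and dissipation functionals, a decay theory for the linearized system combined with Duhamel's formula, and $L^\infty$ estimates iterated over short time intervals. We replace them by three inequalities, each valid for all $\gamma$.

\subsubsection{Weighted $H^2_{x,v}$ estimate}
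By interpolation with the Gaussian $L^\infty$ bounds, $f^\e$ and its derivatives lie in $L^3\cap L^6$ with every polynomial weight. Hence every quadratic term has all moments in $L^2$, at a cost smaller than $\e^{-1}$. Only the initial datum has limited moments. To estimate the solution at time $t$, we use a single weight that increases on $[0,t]$ and discounts the past by the factor $(1+(t-s)/\e^2)^{-1}$. The equation for the microscopic part is never used.

The $L^3$ interpolation is taken from \cite{WZL}, where it is applied to the force term. The splitting of $K$ into a smooth and a small part is in the tradition of \cite{Grad,GMM,CM}. Our weight performs, within one energy estimate, what Duhamel's formula does in \cite{GMM,CM}.

\subsubsection{Weighted $W^{2,\infty}_{x,v}$ estimate}
One transport lemma, applied by induction on $|\beta|$, gives all the $L^\infty$ bounds. Velocity derivatives are moved onto the smooth part of $K$. The weight $W$ goes back to \cite{DYZ2,LW}, and the powers of $\e$ and $1+t$ are those of \cite{WZL}. The double Duhamel argument is due to Vidav \cite{Vid} and Guo \cite{Guo10}; see also \cite{GJ}.

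\subsubsection{Time decay and the limit}
We apply Schonbek's Fourier splitting \cite{Sch} directly to the nonlinear energy inequality. The ingredients are a Kawashima corrector \cite{Kaw,DS} and a time--velocity splitting as in \cite{SG}. The only low-frequency information needed is a bound for $\hat f^\e$, which follows from the unweighted energy identity. For a different recent approach to decay for soft potentials, without a field, see \cite{LWYZ}. For the limit we use the moment method \cite{BGL} and the dispersion of fast waves, as in \cite{DG,LYZ}.

\smallskip
Sections \ref{sec2} and \ref{sec3} prove the two weighted estimates. Section \ref{sec4} proves the decay estimate and the theorems.

\section{Weighted \texorpdfstring{$H^2_{x,v}$}{H2} Energy Estimate}\label{sec2}

From now on we drop the superscript $\e$. Let $f$ be a strong solution on $[0,T]$, and set
\[
h=Wf,\qquad\PP f=\big(a+b\cdot v+c\tfrac{|v|^2-3}2\big)\sqrt\mu,\qquad\T=\p_t+\e^{-1}v\cdot\nabla-\nabla\phi\cdot\nabla_v,
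\]
\[
G=\nabla\phi\cdot(\nabla_v-\tfrac v2)f,\qquad G_{\alpha\beta}=\pab G-\nabla\phi\cdot\nabla_v\pab f .
\]
Note that $G_{\alpha\beta}$ contains at most two derivatives of $f$. The flow of $\T$ is Lipschitz and preserves measure. Integration along it justifies all the energy identities below.

The two cases differ only in the following weights:
\[
\begin{array}{lll}
\text{hard:}&m_{\alpha\beta}=\jv\text{ if }|\alpha|\le1,\ \beta=0,\quad m_{\alpha\beta}=1\text{ otherwise},&r=1;\\[1mm]
\text{soft:}&m_{\alpha\beta}=w^{|\beta|-\ell}\text{ if }|\alpha|\le1,\quad m_{\alpha0}=\e^{1/2}w^{-\ell}\text{ if }|\alpha|=2,&r=\e^{1/5}(1+t)^{-5/8}.
\end{array}
\]
In both cases
\begin{gather}
m_{\alpha\beta}\le m_{\alpha\beta'}\quad(\beta'\le\beta),\qquad m_{\alpha\beta}\lesssim\e^{-1}\nu\,m_{\alpha+e_i,\beta-e_i}\quad(\beta_i\ge1),\label{m1}\\
m_{00}\ge\jv,\qquad m_{\alpha\beta}\ge1\quad(|\alpha|\le1),\qquad m_{\alpha0}\gtrsim\e^{1/2}\nu^{-1}.\label{m2}
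\end{gather}
Let $d_{\alpha\beta}=\e^{1/2}r^{|\beta|}(1+t)^{5/4}$ if $|\alpha|+|\beta|\le1$, and $d_{\alpha\beta}=\e^{3/2}r^{|\beta|}(1+t)^{5/4}$ if $|\alpha|+|\beta|=2$. With
\[
\|g\|_*^2=(1+t)^{-1}\|g\|^2+\|\nabla g\|^2+\|\nabla^2g\|^2,
\]
define $\N=\N(T)=\N_0+\N_2+\N_\infty$ by
\begin{gather*}
\N_0=\sup_{t\le T}(1+t)^{\frac54}\big(\|f\|_*+\|\nabla\phi\|_*\big),\\
\N_2=\sum_{\alpha,\beta}\sup_{t\le T}(1+t)^{\frac34}\|m_{\alpha\beta}\pab f\|,\qquad
\N_\infty=\sum_{\alpha,\beta}\sup_{t\le T}d_{\alpha\beta}\|\pab h\|_\infty .
\end{gather*}
The estimates \eqref{hard} and \eqref{soft} both follow from $\N\lesssim\delta$. With $\varpi=\jv^{\min\{\gamma,0\}}$, the hypotheses of either theorem give
\begin{equation}\label{init}
\|\varpi^{-1}m_{\alpha\beta}\pab f_0\|+d_{\alpha\beta}(0)\|\pab h(0)\|_\infty+\|f_0\|_{H^2_xL^2_v}\lesssim\delta .
\end{equation}
Until the end of Section \ref{sec41} we make the \emph{a priori} assumption
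\begin{equation}\label{apriori}
\N\le\eta_0,
\end{equation}
where $\eta_0\le1$ is a small constant independent of $\e$ and $T$. By \eqref{m2}, Sobolev's inequality and $\|\nabla^2\phi\|=\|a\|$,
\begin{equation}\label{basic}
\begin{gathered}
\|f\|_{H^2_{x,v}}+\|\jv f\|\lesssim\N(1+t)^{-\frac34},\\
\|\nabla\phi\|_{W^{1,\infty}}\lesssim\|\nabla\phi\|_{W^{2,6}}\lesssim\|a\|_{H^2}\lesssim\N_0(1+t)^{-\frac54}.
\end{gathered}
\end{equation}

\subsection{Estimates on the Collision Operators}
We have
\begin{equation}\label{K}
Kg=\iint q\sqrt\mu(v_*)\big[\sqrt\mu(v_*')g(v')+\sqrt\mu(v')g(v_*')-\sqrt\mu(v)g(v_*)\big]\dd\omega\dd v_*
\end{equation}
and $\Gamma=\Gamma_{\sqrt\mu}$, where
\[
\Gamma_\chi(g_1,g_2)=\iint q\,\chi(v_*)\big[g_1(v')g_2(v_*')-g_1(v)g_2(v_*)\big]\dd\omega\dd v_* .
\]
In the variable $z=v_*-v$, the kernel $q$ does not depend on $v$, and $v'=v+z_\parallel$, $v_*'=v+z_\perp$, with $z_\parallel=(z\cdot\omega)\omega$ and $z_\perp=z-z_\parallel$. Therefore $\p_v$ acts on these integrals by the Leibniz rule, one factor at a time. In particular $|\p_v^\beta\nu|\lesssim\nu$.

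Put $\Upsilon(v,u)=\exp\big(\frac18\big||v|^2-|u|^2\big|\big)$. Call a weight $m>0$ \emph{admissible} if $m(v)\lesssim\Upsilon(v,u)m(u)$. Powers of $\jv$ are admissible, and so is $W$. Suppose that an operator $J$ has a symmetric kernel $j$ with $\int|j|\Upsilon\dd u\le p(v)$. For admissible $m$, Schur's test gives
\begin{equation}\label{schur}
|\langle Jg_1,m^2g_2\rangle|\lesssim|p^{1/2}mg_1|_2\,|p^{1/2}mg_2|_2,\qquad|mJg|\lesssim p\,|mg|_\infty .
\end{equation}

\begin{lemma}\label{lem:K}
$(1)$ There is an operator $\bar K$ with a symmetric kernel $\bar k\ge0$ such that
\[
|Kg|\lesssim\bar K|g|,\qquad|[\p_v^\beta,K]g|\lesssim\sum_{\beta'<\beta}\bar K|\p_v^{\beta'}g|,\qquad\int\bar k\,\Upsilon\dd u\lesssim\nu\jv^{-2}.
\]
$(2)$ For every $\eta>0$ one can write $K=K_\eta+K'_\eta$, where $K_\eta$ has a kernel in $C_c^\infty(\R^6)$, and $K'_\eta$ has a symmetric kernel $k'_\eta$ with $\int|k'_\eta|\Upsilon\dd u\le\eta\nu(v)$.
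\end{lemma}

\begin{proof}
Define $\bar K$ by \eqref{K}, with $\mu^{2/5}$ in place of $\sqrt\mu$ and with the minus sign changed to plus. The two pointwise bounds follow from the Leibniz rule.

A null set in $\R^3$ meets almost every line and almost every plane through the origin in a null set. So the maps $(z,\omega)\mapsto z_\parallel,z_\perp,z$ pull null sets back to null sets, and $K,\bar K$ have kernels $k,\bar k$. The changes of variables $(v,v_*)\to(v',v_*')$ and $(v,v_*)\to(v_*,v)$ show that these kernels are symmetric.

Conservation of energy gives $\Upsilon(v,v')\le e^{(|v_*|^2+|v_*'|^2)/8}$ and $\Upsilon(v,v'_*)\le e^{(|v_*|^2+|v'|^2)/8}$. Since $\frac15>\frac18$,
\[
\int\bar k\,\Upsilon\dd u\lesssim\iint|z|^\gamma|\cos\theta|\,e^{-c|v_*|^2}\big(e^{-c|v'|^2}+e^{-c|v_*'|^2}+e^{-c|v|^2}\big)\dd\omega\dd v_* .
\]
Under the measure $|\cos\theta|\dd\omega$, each of $v',v'_*$ is uniformly distributed on the sphere with diameter $[v,v_*]$. The mean of a Gaussian over any sphere of diameter $|z|$ is $O(\langle z\rangle^{-2})$. This proves (1).

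By (1) and dominated convergence in $(z,\omega)$, the map $v\mapsto\nu(v)^{-1}k(v,\cdot)\Upsilon(v,\cdot)\in L^1$ is continuous and vanishes at infinity. Its range is thus relatively compact in $L^1$. Hence cutting off and then mollifying $k$, symmetrically in both variables, approximates $k$ in the norm $\sup_v\nu^{-1}\int|k|\Upsilon\dd u$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:G}
If $|\chi|\lesssim\mu^{1/4}$ and $N\ge0$, then
\begin{align}
|\Gamma_\chi(g_1,g_2)|&\lesssim\nu\,|g_1|_\infty|g_2|_\infty,\label{G1}\\
|\nu^{-\frac12}\Gamma(g_1,g_2)|_2+|\nu^{-\frac12}\Gamma(g_2,g_1)|_2&\lesssim|e^{\vartheta|v|^2}g_1|_\infty|\nu^{\frac12}g_2|_2,\label{G2}\\
|\nu^{-\frac12}\Gamma(g,g)|_2&\lesssim|\jv g|_2^2+|\nabla_vg|_2^2,\label{G3}\\
\|\jv^N\Gamma_\chi(g_1,g_2)\|+\|\jv^N\Gamma_\chi(g_2,g_1)\|&\lesssim\|\jv^{N+4}g_1\|_{L^3_{x,v}}\|\jv^{N+4}g_2\|_{L^6_{x,v}}.\label{G4}
\end{align}
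\end{lemma}

\begin{proof}
The bound \eqref{G1} is immediate. Apply Cauchy--Schwarz for the measure $q|\chi(v_*)|\dd\omega\dd v_*$, whose mass is $O(\nu)$. Then use $\jv\le\langle v'\rangle\langle v_*'\rangle$ and change $(v,v_*)\to(v',v_*')$ in the gain term. This gives
\[
|\nu^{-\frac12}\jv^N\Gamma_\chi(g_1,g_2)|_2^2\lesssim\iint|z|^\gamma\,\jv^{2N}g_1(v)^2\,\langle v_*\rangle^{2N}g_2(v_*)^2\dd v\dd v_* ,
\]
and the right side is symmetric in $g_1,g_2$. The case $N=0$ yields \eqref{G2}. It also yields \eqref{G3}, by $|z|^\gamma\lesssim|z|^\gamma1_{|z|\le1}+\jv\langle v_*\rangle$, Young's inequality and $H^1_v\subset L^4_v$. For \eqref{G4}, replace $N$ by $N+1$ and use $|z|^\gamma\lesssim|z|^\gamma\langle z\rangle^{-6}\jv^6\langle v_*\rangle^6$. Since $|z|^\gamma\langle z\rangle^{-6}\in L^1$, Young's inequality in $v$ and H\"older's inequality in $x$ conclude.
\end{proof}

The next lemma says that the quadratic terms have all moments.

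\begin{lemma}\label{lem:quad}
For every $N\ge0$ and $|\alpha'|\le2$,
\begin{align}
\e\|\jv^N\pab\Gamma(f,f)\|&\lesssim\N^2(1+t)^{-\frac34},\label{Q1}\\
\e\|\jv^N|\p_x^{\alpha'}\nabla\phi|\,\pab f\|+\e\|\jv^NG_{\alpha\beta}\|&\lesssim\N^2(1+t)^{-\frac74}.\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
Let $g$ be a derivative of $f$ of order $j\le2$. Then $\|e^{\vartheta|v|^2/2}g\|_\infty\lesssim\e^{-s_j}\N$, with $s_0=\frac12$, $s_1=\frac7{10}$ and $s_2=\frac{19}{10}$. For $p>2$, interpolation and \eqref{basic} give
\begin{equation}\label{interp}
\|\jv^Ng\|_{L^p_{x,v}}\lesssim\|g\|^{\frac2p}\|e^{\vartheta|v|^2/2}g\|_\infty^{1-\frac2p}\lesssim\e^{-(1-\frac2p)s_j}\N(1+t)^{-\frac3{2p}} .
\end{equation}
Expand $\pab\Gamma(f,f)$ by the Leibniz rule and apply \eqref{G4}, putting the factor with more derivatives in $L^3$. The power of $\e^{-1}$ is at most $\max\{\frac13s_2+\frac23s_0,\,s_1\}=\frac{29}{30}$, which proves \eqref{Q1}. For \eqref{Q2}, put the field in $L^6_x$ using \eqref{basic}, and use $\|\jv^Ng\|_{L^3_xL^2_v}\lesssim\|\jv^{N+1}g\|_{L^3_{x,v}}$.
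\end{proof}

\subsection{The Weighted Estimate}

\begin{proposition}\label{prop2}
Under \eqref{apriori}, $\N_2\lesssim\delta+\N_0+\N^2$.
\end{proposition}

\begin{proof}
Fix $t\le T$ and a small $\eta\in(0,1)$. For $0\le s\le t$ put
\[
n_{\alpha\beta}(s,v)=\frac{m_{\alpha\beta}(v)}{1+\eta\,\varpi(v)(t-s)/\e^2},\qquad\tau(s)=1+\frac{t-s}{\e^2}.
\]
The weights $n=n_{\alpha\beta}$ satisfy \eqref{m1}. They are admissible, and
\[
0\le\p_sn\lesssim\eta\e^{-2}\nu n,\qquad|\nabla_vn|\lesssim n,\qquad n\le\eta^{-1}\tau^{-1}\varpi^{-1}m_{\alpha\beta},
\]
all with constants independent of $\eta$. The function $g=\pab f$ solves
\[
(\T+\e^{-2}\nu)g=\e^{-2}K'_\eta g+S_1+S_2,
\]
where
\begin{align*}
S_1&=-\e^{-1}\sum_i\beta_i\,\p^{\alpha+e_i}_{\beta-e_i}f-\e^{-2}[\p_v^\beta,L]\p_x^\alpha f,\\
S_2&=\e^{-2}K_\eta g-\e^{-1}\pab(v\cdot\nabla\phi\sqrt\mu)+G_{\alpha\beta}+\e^{-1}\pab\Gamma(f,f).
\end{align*}
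Test this equation with $n^2g$, and write $D_{\alpha\beta}=\e^{-2}\|\nu^{1/2}n_{\alpha\beta}\pab f\|^2$.

By \eqref{schur}, the terms with $\p_sn$ and $K'_\eta$ are at most $C\eta D_{\alpha\beta}$. We fix $\eta$ so that $C\eta\le\frac14$. By \eqref{m1}, \eqref{schur} and Lemma \ref{lem:K}(1),
\[
|(S_1,n^2g)|\lesssim D_{\alpha\beta}^{1/2}\sum_{|\beta'|<|\beta|}D_{\alpha'\beta'}^{1/2}.
\]
In $K_\eta g$ we move $\p_v^\beta$ onto the kernel, so that $\|\jv^NK_\eta g\|\lesssim\|\p_x^\alpha f\|$. Together with Lemma \ref{lem:quad}, this gives for every $N$
\[
\e^2\big\|\jv^N\big(|S_2|+|\nabla\phi||g|\big)\big\|\lesssim(\N_0+\N^2)(1+s)^{-\frac34}.
\]
Here $|\nabla\phi||g|$ accounts for the term $\nabla\phi\cdot\nabla_vn$. Since $\nu^{-1/2}n\lesssim\tau^{-1}\jv^N$ for some $N$, we obtain
\[
\frac{\mathrm d}{\mathrm ds}\|n_{\alpha\beta}\pab f\|^2+D_{\alpha\beta}\le C\sum_{|\beta'|<|\beta|}D_{\alpha'\beta'}+C(\N_0+\N^2)^2\e^{-2}\tau^{-2}(1+s)^{-\frac32}.
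\]
Multiply by $\varsigma^{|\beta|}$ with $\varsigma>0$ small, and sum. The first term on the right is absorbed. Now integrate over $[0,t]$. We have $n_{\alpha\beta}(t)=m_{\alpha\beta}$, and $\|n_{\alpha\beta}(0)\pab f_0\|\lesssim\delta(1+t)^{-1}$ by \eqref{init}. Splitting the integral at $t/2$ shows that
\[
\int_0^t\e^{-2}\tau(s)^{-2}(1+s)^{-\frac32}\dd s\lesssim(1+t)^{-\frac32},
\]
and the proposition follows.
\end{proof}

\section{Weighted \texorpdfstring{$W^{2,\infty}_{x,v}$}{W2}-estimate with Time Decay}\label{sec3}

Let $\chi=\sqrt\mu/W$ and $K_W=WKW^{-1}$. By conservation of energy, $W\Gamma(g_1/W,g_2/W)=\Gamma_\chi(g_1,g_2)$. Hence
\begin{equation}\label{eqh}
(\T+\Lambda)h=\e^{-2}K_Wh+\e^{-1}\Gamma_\chi(h,h)-\e^{-1}v\cdot\nabla\phi\,W\sqrt\mu,
\end{equation}
where
\[
\Lambda=\e^{-2}\nu+\vartheta\sigma(1+t)^{-1-\sigma}|v|^2+(\tfrac12+2\tilde\vartheta)\,v\cdot\nabla\phi .
\]
By \eqref{basic}, $\sigma\le\frac14$ and the smallness of $\eta_0$,
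\begin{equation}\label{Lam}
\Lambda\sim\e^{-2}\nu+(1+t)^{-1-\sigma}\jv^2\gtrsim\jv(1+t)^{-\frac54}.
\end{equation}
Moreover
\begin{equation}\label{Lam2}
\Lambda\gtrsim r/\e\ge(1+t)^{-\frac58},\qquad r/\e\ge r^{-1}(1+t)^{-\frac54}.
\end{equation}
Only the first inequality, for $\gamma<0$, needs a proof. Since $\sigma\le\frac1{24}$,
\[
\Lambda\gtrsim\big(\e^{-2}\jv^{-3}\big)^{\frac25}\big((1+t)^{-1-\sigma}\jv^2\big)^{\frac35}\ge\e^{-\frac45}(1+t)^{-\frac58}.
\]

\subsection{A Transport Lemma}
Let $d(t)$ be a positive multiple of $(1+t)^\varrho$ with $0\le\varrho\le\frac54$. Write $\br g=\sup_{t\le T}d(t)\|g(t)\|_\infty$.

\begin{lemma}\label{lem:tr}
Let $g$ be a bounded solution of $(\T+\Lambda)g=\e^{-2}K_Wg+S$, and put $\mathfrak s=d(0)\|g(0)\|_\infty+\br{S/\Lambda}$.

$(1)$ If $g=\p_v^\beta g_0$, then $\br g\lesssim\mathfrak s+\br{g_0}$.

$(2)$ For $p\in\{2,6\}$, $\br g\lesssim\mathfrak s+\e^{-3/p}\sup_{t\le T}d(t)\|g/W\|_{L^p_xL^2_v}$.
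\end{lemma}

\begin{proof}
Let $(X(s),V(s))$ be the characteristic of $\T$ passing through $(x,v)$ at time $t$. Along it, \eqref{Lam2} gives $e^{-\frac12\int_s^t\Lambda}\lesssim d(s)/d(t)$. Also $\int_0^t\Lambda\,e^{-\frac12\int_s^t\Lambda}\dd s\le2$. By Duhamel's formula, Lemma \ref{lem:K}(2) and \eqref{schur}, for every $\eta>0$,
\begin{equation}\label{duh}
d(t)|g(t,x,v)|\le C\mathfrak s+C\eta\br g+C\int_0^te^{-\frac12\int_s^t\Lambda}\,\e^{-2}d(s)\,|WK_\eta(g/W)|(s,X(s),V(s))\dd s .
\end{equation}
Fix $\eta=\eta_1$ with $C\eta_1\le\frac12$, and let the kernel of $K_{\eta_1}$ be supported in $\{|v|,|u|\le R\}$. Since $\Lambda\gtrsim\e^{-2}$ for $|v|\le R$, we get
\begin{equation}\label{loc}
\br g\lesssim\mathfrak s+\br{K_{\eta_1}(g/W)}\lesssim\mathfrak s+\sup_{t,x}d(t)\int_{|v|\le R}|g|\dd v .
\end{equation}
Integration by parts in the middle term proves (1).

For (2), we insert \eqref{duh} into the last integral, with a new parameter $\eta_2$. If $|v|\le R$, then $|V(s)|\le R+1$ by \eqref{basic}, so $\Lambda\gtrsim\e^{-2}$ along the characteristic. Put $\Phi(s,y)=|(g/W)(s,y,\cdot)|_2$. Then
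\[
\br g\le C\mathfrak s+C\eta_2\br g+C_{\eta_2}\sup_{t,x}\int_0^t\e^{-2}e^{-c(t-s)/\e^2}d(s)\int_{|v|\le R}\Phi(s,X(s))\dd v\dd s .
\]
Since $d\,\Phi\lesssim\br g$, the times with $(t-s)/\e^2\notin[\eta_3,\eta_3^{-1}]$ contribute at most $C_{\eta_2}\eta_3\br g$. Choose $\eta_2$ and then $\eta_3$ so small that both multiples of $\br g$ are absorbed.

For the remaining times we use
\[
X(s)=x-\frac{t-s}\e v-\frac1\e\int_s^t(s'-s)\nabla\phi(s',X(s'))\dd s' .
\]
If $\eta_0$ is small, then $\frac{(t-s)^2}{2\e}\sup_{s'}\|\nabla^2\phi(s')\|_\infty\le C\eta_0\eta_3^{-2}\le\frac14$. The same formula on $[s',t]$ then bounds the Lipschitz constant of $v\mapsto X(s')$ by $\frac43\frac{t-s}\e$ for all $s'\in[s,t]$. So the integral term has Lipschitz constant at most $\frac13\frac{t-s}\e$. Thus $v\mapsto X(s)$ multiplies distances by at least $\frac23\frac{t-s}\e\ge\frac23\eta_3\e$. H\"older's inequality and a change of variables give
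\[
\int_{|v|\le R}\Phi(s,X(s))\dd v\lesssim\e^{-3/p}\|\Phi(s)\|_{L^p},
\]
which proves (2).
\end{proof}

\subsection{The Estimate of the Derivatives}

\begin{proposition}\label{prop3}
Under \eqref{apriori}, $\N_\infty\lesssim\delta+\N^2+\N_0^{1/3}\N^{2/3}$.
\end{proposition}

\begin{proof}
By the Sobolev and Calder\'on--Zygmund inequalities,
\[
\|\nabla^3\phi\|_\infty\lesssim\|\nabla a\|_{W^{1,6}}\lesssim\|\nabla^2a\|+\|\nabla^2a\|^{\frac13}\|\nabla^2a\|_\infty^{\frac23}.
\]
Therefore
\begin{equation}\label{phi3}
\e\|\nabla^3\phi\|_\infty\lesssim\N_0^{1/3}\N^{2/3}(1+t)^{-\frac54}.
\end{equation}
Let $H_{\alpha\beta}=\sup_td_{\alpha\beta}\|\pab h\|_\infty$. By \eqref{eqh}, $g=\pab h$ solves the equation of Lemma \ref{lem:tr}. We take $d=d_{\alpha\beta}$ and estimate $\br{S/\Lambda}$. The source $S$ consists of five kinds of terms.

(i) \emph{Streaming.} The term $\e^{-1}\p^{\alpha+e_i}_{\beta-e_i}h$ contributes $CH_{\alpha+e_i,\beta-e_i}$, because $d_{\alpha\beta}=r\,d_{\alpha+e_i,\beta-e_i}$ and $r/\e\lesssim\Lambda$.

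(ii) \emph{Velocity derivatives of the linear coefficients.} We have
\[
(\nu-K_W)h=-\Gamma_\chi(W\sqrt\mu,h)-\Gamma_\chi(h,W\sqrt\mu).
\]
By \eqref{G1} and \eqref{Lam}, the commutators of $\p_v^\beta$ with $\e^{-2}(\nu-K_W)$ and with $\vartheta\sigma(1+t)^{-1-\sigma}|v|^2$ contribute $C\sum_{\beta'<\beta}H_{\alpha\beta'}$.

(iii) \emph{Products of the field and $h$.} These are bounded by
\[
|\p_x^{\alpha'}\nabla\phi|\,|\nabla_v\p_\beta^{\alpha-\alpha'}h|\quad(\alpha'\ne0)\qquad\text{or}\qquad\jv|\p_x^{\alpha'}\nabla\phi|\,|\p_{\beta'}^{\alpha-\alpha'}h|\quad(\beta'\le\beta).
\]
Let $|\alpha'|\le1$. In the first product the weight of the factor $h$ is $r\,d_{\alpha\beta}$, and in the second it is at least $d_{\alpha\beta}$. So both contribute $C\N^2$, by \eqref{basic}, \eqref{Lam} and \eqref{Lam2}. If $|\alpha'|=2$, we use \eqref{phi3} instead of \eqref{basic}. The loss of $\e^{-1}$ is compensated, because $h$ then carries at most one derivative and $d_{\alpha0}=\e d_{00}=\e r^{-1}d_{0e_i}$.

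(iv) \emph{Collisions.} If $\alpha_1+\alpha_2=\alpha$ and $\beta_1+\beta_2\le\beta$, then $\e d_{\alpha\beta}\le d_{\alpha_1\beta_1}d_{\alpha_2\beta_2}$. By \eqref{G1}, the term $\e^{-1}\pab\Gamma_\chi(h,h)$ contributes $C\N^2$.

(v) \emph{The linear field term.} It is $O(\e\Lambda\|\p_x^\alpha\nabla\phi\|_\infty)$. By \eqref{basic} and \eqref{phi3}, it contributes $C\N_0^{1/3}\N^{2/3}$.

With \eqref{init}, we conclude that
\[
\mathfrak s\lesssim\delta+\N^2+\N_0^{1/3}\N^{2/3}+\sum_{|\beta'|<|\beta|}H_{\alpha'\beta'} .
\]
For $\beta=0$ apply Lemma \ref{lem:tr}(2), with $p=6$ if $|\alpha|\le1$ and $p=2$ if $|\alpha|=2$. In both cases
\[
\e^{-3/p}d_{\alpha0}\|\p_x^\alpha f\|_{L^p_xL^2_v}\lesssim(1+t)^{\frac54}\|\nabla f\|_{H^1_xL^2_v}\lesssim\N_0 .
\]
For $\beta\ne0$ apply Lemma \ref{lem:tr}(1) with $g_0=\p_x^\alpha h$, noting that $\br{g_0}\le H_{\alpha0}$. Induction on $|\beta|$ finishes the proof.
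\end{proof}

\section{Global Solutions and Limit to the Incompressible NSFP System}\label{sec4}

\subsection{Time Decay Estimate of Energy}\label{sec41}
Let
\begin{gather*}
A=v\otimes v-\tfrac{|v|^2}3I,\qquad B=\tfrac{|v|^2-5}2v,\qquad\Sigma(b)=\nabla b+(\nabla b)^{\mathsf T}-\tfrac23(\nabla\cdot b)I,\\
\mathsf A=\langle f^\perp,A\sqrt\mu\rangle,\qquad\mathsf B=\langle f^\perp,B\sqrt\mu\rangle .
\end{gather*}
The local conservation laws of \eqref{eq} are
\begin{equation}\label{cons}
\begin{aligned}
\e\p_ta+\nabla\cdot b&=0,\\
\e\p_tb+\nabla(a+c+\phi)&=-\nabla\cdot\mathsf A-\e a\nabla\phi,\\
\e\p_tc+\tfrac23\nabla\cdot b&=-\tfrac23\nabla\cdot\mathsf B-\tfrac23\e\,b\cdot\nabla\phi .
\end{aligned}
\end{equation}
The first one gives $\e\p_t\nabla\phi=\mathcal P^\perp b$. Put $\mathcal D=\e^{-2}\|\nu^{1/2}f^\perp\|_*^2$.

\begin{proposition}\label{prop4}
Under \eqref{apriori},
\[
\N_0(T)^2\lesssim\delta^2+\N(T)^3+\int_0^T\frac{\N(t)^2}{(1+t)^2}\dd t,\qquad\int_0^T\mathcal D\dd t\lesssim\delta^2+\N(T)^3 .
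\]
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma(f,f)$ and
\[
Z^2=|\PP\hat f|_2^2+|\xi|^2|\hat\phi|^2,\qquad\mathfrak e=Z^2+|\hat f^\perp|_2^2,\qquad M=(1+t)^{-1}+|\xi|^2+|\xi|^4 .
\]
Then $\int M\mathfrak e\dd\xi=\|f\|_*^2+\|\nabla\phi\|_*^2$.

\emph{Step 1. A bound at each frequency.}
Since $\hat a(0,0)=0$, we have $|\hat a(0,\xi)|\lesssim|\xi|\,\||x|a(0)\|_{L^1}$. Hence $\mathfrak e(0,\xi)\lesssim\delta^2$, and with \eqref{init} this gives $\|\nabla\phi(0)\|_{H^2}\lesssim\delta$. By \eqref{coer}, the energy identity at frequency $\xi$ yields
\[
\p_t\mathfrak e\lesssim|\hat G|_2\,\mathfrak e^{1/2}+|\nu^{-1/2}\hat\Gamma|_2^2 .
\]
By \eqref{G3} and \eqref{basic}, the $L^1_xL^2_v$ norms of $G$ and $\nu^{-1/2}\Gamma$ are $O(\N^2(1+t)^{-3/2})$. Therefore
\begin{equation}\label{low}
\sup_{t,\xi}\mathfrak e\lesssim\delta^2+\N^4 .
\end{equation}

\emph{Step 2. The corrector.}
Taking the moments of \eqref{eq} against $A\sqrt\mu$ and $B\sqrt\mu$ gives
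\begin{equation}\label{AB}
\big(\e\p_t\mathsf A+\Sigma(b),\ \e\p_t\mathsf B+\tfrac52\nabla c\big)=\big\langle-v\cdot\nabla f^\perp-\e^{-1}Lf^\perp+\Gamma+\e G,\ (A,B)\sqrt\mu\big\rangle .
\end{equation}
Let $\mathcal R$ be the sum of $(|\xi|+\e^{-1})|\nu^{1/2}\hat f^\perp|_2$, of $|\nu^{-1/2}\hat\Gamma|_2$, and of the moduli of the moments of $\hat G$ against $(v,|v|^2,A,B)\sqrt\mu$. The Fourier transforms of the right sides of \eqref{cons} and \eqref{AB} are $O(\mathcal R)$. Define
\[
\mathcal I=\frac\e{1+|\xi|^2}\operatorname{Re}\Big(\hat{\mathsf A}:\overline{i\xi\otimes\hat b}+\hat{\mathsf B}\cdot\overline{i\xi\hat c}+\hat b\cdot\overline{i\xi\hat a}\Big).
\]
Then $|\mathcal I|\lesssim\mathfrak e$. Using $|\xi|^2\hat\phi=\hat a$, we compute
\[
(1+|\xi|^2)\p_t\mathcal I=-|\xi|^2\big(|\hat b|^2+\tfrac52|\hat c|^2+|\hat a|^2+\operatorname{Re}(\hat c\,\bar{\hat a})\big)+\tfrac23|\xi\cdot\hat b|^2-|\hat a|^2+O(|\xi|Z\mathcal R+\mathcal R^2).
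\]
The quadratic form on the right is at most $-c|\xi|^2Z^2$. Thus
\begin{equation}\label{corr}
\p_t\mathcal I+c\frac{|\xi|^2}{1+|\xi|^2}Z^2\lesssim\frac{\mathcal R^2}{1+|\xi|^2}.
\end{equation}

\emph{Step 3. The energy inequality.}
The Sobolev inequality $\|g\|_{L^\infty_x}+\|\nabla g\|_{L^4_x}\lesssim\|g\|_*$ holds for functions with values in a Hilbert space. It shows that $\|\cdot\|_*$ is an algebra norm, with each term of the Leibniz expansion bounded separately.

Split $f=\PP f+f^\perp$ in both arguments of $\Gamma$ and use \eqref{G2}. In the terms containing $\PP f$, we use $|e^{\vartheta|v|^2}\PP g|_\infty\lesssim|g|_2$ and the algebra property. In $\Gamma(f^\perp,f^\perp)$, the factor with fewer derivatives has at most one, and we bound it in weighted $L^\infty$ by $C\e^{-1/2}\N$. This gives
\begin{equation}\label{Gstar}
\|\nu^{-\frac12}\Gamma\|_*\lesssim\|f\|_*^2+\e^{-\frac12}\N\|\nu^{\frac12}f^\perp\|_*\lesssim\N^2(1+t)^{-\frac52}+\N\mathcal D^{\frac12}.
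\end{equation}
After an integration by parts in $v$, the algebra property also bounds the $\|\cdot\|_*$ norm of each moment of $G$ by $C\|\nabla\phi\|_*\|f\|_*$. Hence
\begin{equation}\label{Rint}
\int\frac{M\mathcal R^2}{1+|\xi|^2}\dd\xi\lesssim\mathcal D+\N^4(1+t)^{-5}.
\end{equation}
Next, for $|\alpha|\le2$,
\begin{multline*}
\frac12\frac{\mathrm d}{\mathrm dt}\big(\|\p_x^\alpha f\|^2+\|\p_x^\alpha\nabla\phi\|^2\big)+\frac{\sigma_0}{\e^2}\|\nu^{\frac12}\p_x^\alpha f^\perp\|^2\\
\le(G_{\alpha0},\PP\p_x^\alpha f)+(G_{\alpha0}+\e^{-1}\p_x^\alpha\Gamma,\p_x^\alpha f^\perp).
\end{multline*}
Sum these inequalities with the weights that define $\|\cdot\|_*$. The first terms on the right add up to at most $C\|\nabla\phi\|_*\|f\|_*^2$, by the same integration by parts. For the others we use \eqref{Q2} and \eqref{Gstar}. We get
\begin{equation}\label{en0}
\int M\p_t\mathfrak e\dd\xi+2\sigma_0\mathcal D\lesssim\N^3(1+t)^{-\frac{15}4}+\N^2(1+t)^{-\frac74}\mathcal D^{\frac12}+\N\mathcal D .
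\end{equation}
Let $\mathcal E=\int M(\mathfrak e+\varsigma\mathcal I)\dd\xi$ with $\varsigma>0$ small, so that $\frac12\mathfrak e\le\mathfrak e+\varsigma\mathcal I\le2\mathfrak e$. Since $\p_tM\le0$ and $\eta_0$ is small, \eqref{corr}, \eqref{Rint} and \eqref{en0} give, for some $c_0\in(0,1)$,
\begin{equation}\label{en}
\frac{\mathrm d\mathcal E}{\mathrm dt}+c_0\Big(\mathcal D+\int\frac{|\xi|^2}{1+|\xi|^2}MZ^2\dd\xi\Big)\lesssim\N^3(1+t)^{-\frac72}.
\end{equation}
As $\mathcal E(0)\lesssim\delta^2$, the bound on $\int\mathcal D$ follows.

\emph{Step 4. Splitting.}
Let $\eta=c_0/6$ and $\tau=t+2/\eta$. We have the elementary inequalities
\[
1\le\frac{\eta\tau\nu}{\e^2}+\Big(\frac{\e^2}{\eta\tau\nu}\Big)^2,\qquad1\le\frac{\eta\tau|\xi|^2}{1+|\xi|^2}+1_{\{|\xi|^2\le2/(\eta\tau)\}} .
\]
Apply them to the two terms in $\mathcal E\le2\|f^\perp\|_*^2+2\int MZ^2\dd\xi$. By \eqref{m2}, $\e^4\|\nu^{-1}f^\perp\|_*^2\lesssim\N(t)^2\tau^{-3/2}$. By \eqref{low}, the integral of $MZ^2$ over $\{|\xi|^2\le2/(\eta\tau)\}$ is $O((\delta^2+\N^4)\tau^{-5/2})$. Thus \eqref{en} implies
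\[
\frac{\mathrm d\mathcal E}{\mathrm dt}+\frac3\tau\mathcal E\lesssim\big(\delta^2+\N(T)^3\big)\tau^{-\frac72}+\N(t)^2\tau^{-\frac92}.
\]
Multiplying by $\tau^3$, integrating in time and dividing by $\tau^{1/2}$ proves the bound on $\N_0$.
\end{proof}

\subsection{Proof of the Main Theorems: Global Existence}

\begin{lemma}\label{lem:loc}
Fix $\e$, and let $f_0$ be as in Theorem \ref{thm1} or \ref{thm2}. There is a unique maximal strong solution on an interval $[0,T^*)$. The function $\N(T)$ is continuous on $[0,T^*)$, and it is unbounded if $T^*<\infty$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\e$ and on an upper bound for the time. Let
\[
\mathfrak n(f)=\sum_{\alpha,\beta}\big(\|m_{\alpha\beta}\pab f\|+\|\pab(Wf)\|_\infty\big),
\]
and take data at a time $t_0$ with $\mathfrak n(f)+\|\nabla\phi\|\le R/2$. Consider the functions $\bar f\in C([t_0,t_0+\tau];L^2)$ with $\mathfrak n(\bar f)\le R$, where $\tau\le1$. By weak lower semicontinuity, they form a complete metric space for the norm $\sup_t(\|\bar f\|+\|W\bar f\|_\infty)$. To such an $\bar f$, with moments $\bar a,\bar b$, we associate the field
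\[
\bar E=(1-\Delta)^{-1}\Big(\nabla\bar a+\nabla\phi(t_0)+\e^{-1}\int_{t_0}^t\mathcal P^\perp\bar b\dd s\Big).
\]
The operator $(1-\Delta)^{-1}\nabla$ has an $L^1$ kernel, and $H^4\subset W^{2,\infty}$. So $\bar E$ is bounded by $C_R$ in $H^2\cap W^{2,\infty}$, and $\bar f\mapsto\bar E$ is Lipschitz into $L^\infty_t(L^2\cap L^\infty)$. Let $f$ have the given data and solve
\[
\big(\p_t+\e^{-1}v\cdot\nabla-\bar E\cdot\nabla_v+\tfrac12v\cdot\bar E+\e^{-2}\nu\big)f=\e^{-2}K\bar f+\e^{-1}\Gamma(\bar f,\bar f)-\e^{-1}v\cdot\bar E\sqrt\mu .
\]

In the equation for $h=Wf$, the damping coefficient is at least $c\jv^2-C_R$. Its first and second derivatives are $O(C_R\jv)$. By \eqref{G1}, so are the right side and its derivatives up to order two. The formula along characteristics therefore gives $h\in W^{2,\infty}_{x,v}$. Each $\pab h$ solves a transport equation with damping at least $c\jv^2$ and a source bounded by $C_R\jv(1+\|h\|_{W^{2,\infty}})$. By Cauchy--Schwarz,
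\[
\int_s^te^{-c\int_{s'}^t\langle V\rangle^2}\langle V(s')\rangle\dd s'\lesssim\sqrt{t-s}.
\]
For small $\tau$ we deduce that $\|h\|_{W^{2,\infty}}\le C_R$ and
\begin{equation}\label{inc1}
\|\pab h(t)\|_\infty\le\|\pab h(s)\|_\infty+C_R\sqrt{t-s}\qquad(s\le t).
\end{equation}

In the equation for $m_{\alpha\beta}\pab f$, we keep only the transport operator and $\e^{-2}\nu$ on the left. The terms containing $\bar E$ are bounded in $L^2$ by $C\|\bar E\|_{H^2}(1+\|h\|_{W^{2,\infty}})$. Those containing $\bar f$ are bounded by $C_R$, by Lemma \ref{lem:K}(1), \eqref{G4} and the first inequality in \eqref{interp}. The other terms have fewer $v$-derivatives and bounded coefficients, since $\nabla_v\nu$ and $\nabla_v^2\nu$ are bounded. Induction on $|\beta|$ gives
\begin{equation}\label{inc2}
\|m_{\alpha\beta}\pab f(t)\|\le\|m_{\alpha\beta}\pab f(s)\|+C_R(t-s),
\end{equation}
and the same holds for $\|\p_x^\alpha f\|$.

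Thus $\mathfrak n(f)\le R$ if $\tau$ is small in terms of $R$. The same two estimates, applied without derivatives to the difference of two images, show that $\bar f\mapsto f$ has Lipschitz constant $C_R\sqrt\tau$. So there is a unique fixed point for small $\tau$.

The fixed point satisfies $\e\p_ta+\nabla\cdot b=0$. Hence $\nabla\phi(t_0)+\e^{-1}\int_{t_0}^t\mathcal P^\perp b\dd s$ is an $L^2$ gradient with divergence $-a$, that is, it equals $\nabla\phi$. It follows that $\bar E=\nabla\phi$. Conversely, every strong solution is a fixed point when $R$ is large. This proves existence, uniqueness and the continuation criterion. The continuity of $\N$ follows from \eqref{inc1}, \eqref{inc2} and $\e\p_t\nabla\phi=\mathcal P^\perp b$.
\end{proof}

\begin{proof}[Proof of \eqref{hard} and \eqref{soft}]
Suppose that $\N(T)\le\eta_0$. Propositions \ref{prop2} and \ref{prop3} and Young's inequality give $\N\lesssim\delta+\N_0$, if $\eta_0$ is small. By Proposition \ref{prop4}, after absorbing the cubic term,
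\[
\N(t)^2\lesssim\delta^2+\int_0^t(1+s)^{-2}\N(s)^2\dd s\qquad(t\le T).
\]
Gronwall's lemma yields $\N(T)\le C_*\delta$, with $C_*$ independent of $\e$ and $T$. Enlarging $C_*$, we also have $\N(0)\le C_*\delta$. If $C_*\delta_0<\eta_0$, then Lemma \ref{lem:loc} and continuity give $T^*=\infty$ and $\N\le C_*\delta$ for all time.
\end{proof}

\subsection{Proof of the Main Theorems: the Limit}
Assume \eqref{data} and fix $T<\infty$. Constants may now depend on $T$, and $O(\cdot)$ refers to the norm of $L^2((0,T)\times\R^3)$. The functions $U=(a,b,c)$ and $\nabla\phi$ are bounded in $L^\infty_tH^2$, and Proposition \ref{prop4} gives
\begin{equation}\label{micro}
\int_0^T\|\nu^{1/2}f^\perp\|_{H^1_xL^2_v}^2\dd t\lesssim\e^2 .
\end{equation}

\emph{Step 1. The fluxes.}
By \eqref{coer} and the Lax--Milgram lemma, there are $\tilde A,\tilde B\in L^2(\nu\dd v)$, orthogonal to the null space of $L$, with $L\tilde A=A\sqrt\mu$ and $L\tilde B=B\sqrt\mu$. They have all moments. Indeed, test $\nu\tilde A=K_\eta\tilde A+K_\eta'\tilde A+A\sqrt\mu$ with $m^2\tilde A$, where $m=\min\{\jv^N,n\}$, use \eqref{schur} with $\eta$ small, and let $n\to\infty$. The same argument applies to $\tilde B$. Set
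\begin{equation}\label{coef}
\lambda=\tfrac1{10}\sum_{i,j}\langle A_{ij}\sqrt\mu,\tilde A_{ij}\rangle,\qquad\kappa=\tfrac2{15}\sum_i\langle B_i\sqrt\mu,\tilde B_i\rangle .
\end{equation}
By rotation invariance, $\langle v\cdot\nabla\PP f,\tilde A\rangle=\lambda\Sigma(b)$ and $\langle v\cdot\nabla\PP f,\tilde B\rangle=\frac52\kappa\nabla c$. Since $\PP f/\sqrt\mu$ is a collision invariant, $\Gamma(\PP f,\PP f)=\frac12L((\PP f)^2/\sqrt\mu)$; see \cite{BGL}. By \eqref{G2},
\[
\big\|\nu^{-1/2}\big(\Gamma(f,f)-\Gamma(\PP f,\PP f)\big)\big\|\lesssim\e^{-1/2}\|\nu^{1/2}f^\perp\| .
\]
Testing \eqref{eq} with $\e\tilde A$ and $\e\tilde B$, and using \eqref{basic} and \eqref{micro}, we obtain
\begin{equation}\label{flux}
\begin{aligned}
\e^{-1}\mathsf A&=b\otimes b-\tfrac13|b|^2I-\lambda\Sigma(b)-\e\p_t\langle f^\perp,\tilde A\rangle+O(\e^{1/2}),\\
\e^{-1}\mathsf B&=\tfrac52bc-\tfrac52\kappa\nabla c-\e\p_t\langle f^\perp,\tilde B\rangle+O(\e^{1/2}).
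\end{aligned}
\end{equation}

\emph{Step 2. The fast waves.}
For $\xi\ne0$, the singular terms of \eqref{cons} are given by the matrix
\[
\mathsf H\hat U=\big(\xi\cdot\hat b,\ \xi((1+|\xi|^{-2})\hat a+\hat c),\ \tfrac23\xi\cdot\hat b\big).
\]
It is diagonalizable, with the triple eigenvalue $0$ and the simple eigenvalues $\pm\Omega$, where $\Omega=(1+\frac53|\xi|^2)^{1/2}$. The left eigenvectors for $\pm\Omega$ are
\[
l_\pm\hat U=\xi\cdot\hat b\pm\Omega^{-1}\big((1+|\xi|^2)\hat a+|\xi|^2\hat c\big).
\]
We claim that, for every $\psi\in C_c^\infty(\R^3\setminus\{0\})$ and $t_0>0$,
\begin{equation}\label{fast}
\sup_{t_0\le t\le T}\Big|\int l_\pm\hat U(t,\xi)\,\psi(\xi)\dd\xi\Big|\to0\qquad(\e\to0).
\end{equation}
We also claim that $t_0=0$ is allowed if $l_\pm\hat U_0=0$, where $U_0=(\rho_0,u_0,\theta_0)$. This condition means that $\nabla\cdot u_0=0$ and $\Delta(\rho_0+\theta_0)=\rho_0$.

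We treat $l=l_+$; the other sign is identical. Restrict $\xi$ to $\operatorname{supp}\psi$. Let $Y=\nabla\cdot(0,\langle f^\perp,\tilde A\rangle,\frac23\langle f^\perp,\tilde B\rangle)$, which is $O(\e)$ and is bounded in $L^\infty_tL^2_x$. By \eqref{cons} and \eqref{flux}, the vector $U_1=\hat U-\e\hat Y$ solves
\[
\p_tU_1+\frac i\e\mathsf HU_1+\mathsf DU_1=\hat Q_0+i\xi\cdot\hat Q_1+O(\e^{1/2}).
\]
Here the polynomial matrix $\mathsf D(\xi)$ comes from viscosity and heat conduction. The terms $Q_0,Q_1$ are quadratic in $(U,\nabla\phi)$, and hence bounded in $L^\infty_tL^1_x$.

Since $\Omega$ is a simple eigenvalue, there are a smooth scalar $\varrho(\xi)$ and a smooth row vector $l'(\xi)$ with $l\mathsf D=\varrho\,l+il'(\Omega-\mathsf H)$. Then $\zeta=(l+\e l')U_1$ satisfies
\[
\p_t\zeta+\Big(\frac i\e\Omega+\varrho\Big)\zeta=l(\hat Q_0+i\xi\cdot\hat Q_1)+O(\e^{1/2}).
\]
The Hessian of $\Omega$ is nondegenerate. By stationary phase \cite[Chapter VIII]{Stein}, for $\varphi\in C_c^\infty$,
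\begin{equation}\label{disp}
\sup_x\Big|\int e^{ix\cdot\xi-is\Omega(\xi)}\varphi(\xi)\dd\xi\Big|\le C_\varphi(1+|s|)^{-3/2},
\end{equation}
where $C_\varphi$ depends on the support and on finitely many derivatives of $\varphi$. Solve the equation for $\zeta$ by Duhamel's formula and integrate against $\psi$. By \eqref{disp}, the quadratic terms contribute at most $C\int_0^T(1+s/\e)^{-3/2}\dd s\lesssim\e$. Since $\zeta(0)\to l\hat U_0$ in $L^2(\operatorname{supp}\psi)$, we find
\[
\int l\hat U(t)\,\psi\dd\xi=\int e^{-t(i\Omega/\e+\varrho)}\,l\hat U_0\,\psi\dd\xi+o(1),\qquad\text{uniformly on }[0,T].
\]
Approximating $l\hat U_0$ in $L^2$ by smooth functions and using \eqref{disp} once more proves both claims.

\emph{Step 3. Passage to the limit.}
By \eqref{cons} and \eqref{micro}, the time derivatives of $\mathcal Pb$ and $\frac32c-a$ are $O(1)$. By the Arzel\`a--Ascoli theorem, along a subsequence these two functions converge weakly in $L^2$, uniformly on every $[0,T]$. Their limits $u$ and $\Theta$ lie in $L^\infty(\R^+;H^2)$ and have time derivatives in $L^2((0,T)\times\R^3)$. So they belong to $C([0,\infty);H^1)$, with $u(0)=\mathcal Pu_0$ and $\Theta(0)=\frac32\theta_0-\rho_0$.

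For $\xi\ne0$, the vector $\hat U$ is a smooth linear function of $\widehat{\mathcal Pb}$, $\frac32\hat c-\hat a$ and $l_\pm\hat U$. By \eqref{fast} and density, $(a,b,c,\nabla\phi)$ therefore converges weakly in $L^2$, uniformly on $[t_0,T]$. The limit is $(\rho,u,\theta,-\nabla(\rho+\theta))$, where
\begin{equation}\label{mult}
\hat\theta=\frac{2(1+|\xi|^2)}{3+5|\xi|^2}\hat\Theta,\qquad\hat\rho=-\frac{2|\xi|^2}{3+5|\xi|^2}\hat\Theta .
\end{equation}
These formulas are equivalent to $\frac32\theta-\rho=\Theta$ and $\Delta(\rho+\theta)=\rho$. In particular, $(\rho,\theta)(0)=(\rho_0,\theta_0)$ if $\Delta(\rho_0+\theta_0)=\rho_0$.

By the $H^2$ bound and Rellich's theorem, the convergence holds in $H^1_{loc}$. By the decay estimates, it is uniform on $[t_0,\infty)$. Together with \eqref{micro} and the uniform bounds, this gives \eqref{conv} along the subsequence. We can now pass to the limit in \eqref{cons} and \eqref{flux}, testing the momentum equation with divergence-free fields. With $\nabla\phi=-\nabla(\rho+\theta)$, the result is
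\[
\p_tu+\mathcal P(u\cdot\nabla u)-\lambda\Delta u=-\mathcal P(\rho\nabla\phi),\qquad
\p_t\Theta+\tfrac52u\cdot\nabla\theta-\tfrac52\kappa\Delta\theta=-u\cdot\nabla\phi ,
\]
which is \eqref{NSFP}.

\emph{Step 4. Uniqueness.}
Let $(\tilde u,\tilde\Theta)$ be the difference of two solutions of \eqref{NSFP} in the stated class. The multipliers in \eqref{mult} are bounded, and the first one is at least $\frac25$. The energy estimate and $H^2\subset L^\infty\cap W^{1,3}$ give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|(\tilde u,\tilde\Theta)\|^2+\lambda\|\nabla\tilde u\|^2+\kappa\|\nabla\tilde\Theta\|^2\le C\|(\tilde u,\tilde\Theta)\|\,\|\nabla(\tilde u,\tilde\Theta)\| .
\]
So the difference vanishes, and the whole family converges. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}.\qed

\begin{remark}\label{rem:layer}
We justify the last assertion of Remark \ref{rem:zero}. A solution of \eqref{NSFP} that is continuous at $t=0$ can take the values $\rho_0,\theta_0$ only if $\Delta(\rho_0+\theta_0)=\rho_0$. Furthermore, \eqref{cons} and \eqref{micro} give $\hat U(\e s)\to e^{-is\mathsf H}\hat U_0$ in $L^2_{loc}(\R^3\setminus\{0\})$ for each fixed $s\ge0$. The first component of this limit is independent of $s$ only if $l_\pm\hat U_0=0$. As $a=-\Delta\phi$, the fields converge uniformly up to $t=0$ only in that case.
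\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} Ars\'enio, D.; Saint-Raymond, L. {\it From the Vlasov--Maxwell--Boltzmann System to Incompressible Viscous Electro-Magneto-Hydrodynamics.} European Mathematical Society, Z\"urich, 2019.

\bibitem{BGL} Bardos, C.; Golse, F.; Levermore, D. {\it Fluid dynamic limits of kinetic equations I: Formal derivations.} J. Statist. Phys. {\bf63} (1991), 323--344.

\bibitem{CM} Carrapatoso, K.; Mischler, S. {\it Landau equation for very soft and Coulomb potentials near Maxwellians.} Ann. PDE {\bf3} (2017), Paper No. 1.

\bibitem{DG} Desjardins, B.; Grenier, E. {\it Low Mach number limit of viscous compressible flows in the whole space.} Proc. R. Soc. Lond. A {\bf455} (1999), 2271--2279.

\bibitem{DS} Duan, R.; Strain, R. {\it Optimal time decay of the Vlasov--Poisson--Boltzmann system in $\R^3$.} Arch. Ration. Mech. Anal. {\bf199} (2011), 291--328.

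\bibitem{DYZ1} Duan, R.; Yang, T.; Zhao, H. {\it The Vlasov--Poisson--Boltzmann system in the whole space: the hard potential case.} J. Differential Equations {\bf252} (2012), 6356--6386.

\bibitem{DYZ2} Duan, R.; Yang, T.; Zhao, H. {\it The Vlasov--Poisson--Boltzmann system for soft potentials.} Math. Models Methods Appl. Sci. {\bf23} (2013), 979--1028.

\bibitem{Grad} Grad, H. {\it Asymptotic theory of the Boltzmann equation II.} Rarefied Gas Dynamics, Vol. I, Academic Press, New York, 1963, 26--59.

\bibitem{GMM} Gualdani, M.; Mischler, S.; Mouhot, C. {\it Factorization of non-symmetric operators and exponential $H$-theorem.} M\'em. Soc. Math. Fr. {\bf153} (2017).

\bibitem{GJL} Guo, M.; Jiang, N.; Luo, Y. {\it From Vlasov--Poisson--Boltzmann system to incompressible Navier--Stokes--Fourier--Poisson system: convergence for classical solutions.} arXiv:2006.16514.

\bibitem{Guo02} Guo, Y. {\it The Vlasov--Poisson--Boltzmann system near Maxwellians.} Comm. Pure Appl. Math. {\bf55} (2002), 1104--1135.

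\bibitem{Guo03} Guo, Y. {\it Classical solutions to the Boltzmann equation for molecules with an angular cutoff.} Arch. Ration. Mech. Anal. {\bf169} (2003), 305--353.

\bibitem{Guo10} Guo, Y. {\it Decay and continuity of the Boltzmann equation in bounded domains.} Arch. Ration. Mech. Anal. {\bf197} (2010), 713--809.

\bibitem{GJ} Guo, Y.; Jang, J. {\it Global Hilbert expansion for the Vlasov--Poisson--Boltzmann system.} Comm. Math. Phys. {\bf299} (2010), 469--501.

\bibitem{JL} Jiang, N.; Lei, Y. {\it The incompressible Navier--Stokes--Fourier--Maxwell system limits of the Vlasov--Maxwell--Boltzmann system for soft potentials: the noncutoff cases and cutoff cases.} arXiv:2308.12607.

\bibitem{Kaw} Kawashima, S. {\it The Boltzmann equation and thirteen moments.} Japan J. Appl. Math. {\bf7} (1990), 301--320.

\bibitem{LWYZ} Lei, Y.; Wei, X.; Yang, T.; Zhao, H. {\it Optimal time decay of the Boltzmann equation with cutoff soft potentials in the whole space.} arXiv:2610.32296.

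\bibitem{LW} Li, F.; Wang, Y. {\it Global strong solutions to the Vlasov--Poisson--Boltzmann system with soft potential in a bounded domain.} J. Differential Equations {\bf305} (2021), 143--205.

\bibitem{LYZ} Li, H.-L.; Yang, T.; Zhong, M. {\it Diffusion limit of the Vlasov--Poisson--Boltzmann system.} Kinet. Relat. Models {\bf14} (2021), 211--255.

\bibitem{LXZ} Liu, S.; Xu, Y.; Zhou, F. {\it Global dynamics and the diffusive limit of the one-species non-cutoff Vlasov--Maxwell--Boltzmann system.} arXiv:2611.19239.

\bibitem{Mou} Mouhot, C. {\it Explicit coercivity estimates for the linearized Boltzmann and Landau operators.} Comm. Partial Differential Equations {\bf31} (2006), 1321--1348.

\bibitem{Sch} Schonbek, M. E. {\it $L^2$ decay for weak solutions of the Navier--Stokes equations.} Arch. Ration. Mech. Anal. {\bf88} (1985), 209--222.

\bibitem{Stein} Stein, E. M. {\it Harmonic Analysis.} Princeton University Press, Princeton, 1993.

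\bibitem{SG} Strain, R.; Guo, Y. {\it Exponential decay for soft potentials near Maxwellian.} Arch. Ration. Mech. Anal. {\bf187} (2008), 287--339.

\bibitem{Vid} Vidav, I. {\it Spectra of perturbed semigroups with applications to transport theory.} J. Math. Anal. Appl. {\bf30} (1970), 264--279.

\bibitem{WZGX} Wu, W.; Zhou, F.; Gong, W.; Xu, Y. {\it Diffusive limit of the one-species Vlasov--Maxwell--Boltzmann system for cutoff hard potentials.} arXiv:2406.02861.

\bibitem{WZL} Wu, W.; Zhou, F.; Li, Y. {\it Diffusive limit of the Vlasov--Poisson--Boltzmann system for the full range of cutoff potentials.} arXiv:2307.14088.

\bibitem{XXZ} Xiao, Q.; Xiong, L.; Zhao, H. {\it The Vlasov--Poisson--Boltzmann system for the whole range of cutoff soft potentials.} J. Funct. Anal. {\bf272} (2017), 166--226.

\bibitem{XZL} Xu, Y.; Zhou, F.; Li, Y. {\it Diffusive limit of the Vlasov--Poisson--Boltzmann system without angular cutoff.} arXiv:2312.16588.

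\bibitem{YZW} Ye, Q.; Zhou, F.; Wu, W. {\it Global compressible Euler--Poisson limit of the ionic Vlasov--Poisson--Boltzmann system for all cutoff potentials.} arXiv:2601.08409.
\end{thebibliography}
\end{document}
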